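\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\fl}{\textsc{Facility Location}\xspace}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pcost}{\mathrm{pcost}}
\newcommand{\opt}{\mathrm{opt}}

\title{A Simple PTAS for Facility Location on Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{(Uncapacitated) Facility Location} on a Unit Disk Graph (UDG), clients and facilities are points in the plane, and each facility has its own opening cost. A client travels to an open facility through input points, in hops of length at most $1$, and pays the total length. Friggstad, Rezapour, Salavatipour and Sun showed that this problem has a $(1+\eps)$-approximation algorithm with running time $n^{O_\eps(\log n)}$.

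We give a short, self-contained proof of their theorem. The resulting algorithm is deterministic and takes time $n^{O(\eps^{-7})}$, so it is in fact a Polynomial-Time Approximation Scheme (PTAS).
\end{abstract}

\section{Introduction}

Unit disk graphs are a standard model of wireless networks. For a set $P$ of $n$ points in the plane, the graph $G=\mathrm{UDG}(P)$ joins $u,v\in P$ by an edge of length $|uv|$ whenever their Euclidean distance $|uv|$ is at most $1$. We write $d$ for the shortest-path metric of $G$. Such a graph can be dense, and its metric can be far from Euclidean.

The input to \fl specifies clients $C\subseteq P$, facilities $F\subseteq P$, and an opening cost $f_i\ge0$ for each $i\in F$. One seeks a set $D\subseteq F$ that minimizes
\[
\cost(D)=\sum_{i\in D}f_i+\sum_{j\in C}d(j,D).
\]
The problem is APX-hard in general metrics \cite{GK}. It has a PTAS in the Euclidean plane \cite{ARR}, in doubling metrics \cite{CFS}, and in planar graphs \cite{CPP}. For UDGs, Friggstad, Rezapour, Salavatipour and Sun \cite[Theorem~1]{FRSS} obtained a $(1+\eps)$-approximation in time $n^{O_\eps(\log n)}$, with hidden constant $\eps^{-O(\eps^{-2})}$, and conjectured that their scheme can be refined to a PTAS. Their proof uses the reduction of Cohen-Addad, Pilipczuk and Pilipczuk \cite{CPP} to instances with a single cost scale, Lee's low-diameter decomposition \cite{Lee}, the UDG separator of Yan, Xiang and Dragan \cite{YXD}, and a Euclidean prize-collecting PTAS \cite{CFS} for small scales.

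We prove the following theorem, which implies theirs, without any of these four tools.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, a $(1+\eps)$-approximate solution to \fl on a UDG with $n$ vertices can be computed deterministically in time $n^{O(\eps^{-7})}$.
\end{theorem}

To prove Theorem~\ref{thm:main}, we allow each client $j$ to pay a penalty $p(j)$ instead of connecting. The penalties leave the optimum unchanged, sum to at most three times the optimum, and form a $1$-Lipschitz function. We then draw in the plane every connection that is noticeably cheaper than the client's penalty. The key observation is that two such curves can meet only if their clients have comparable penalties. Hence a constant number of portals serves all the curves that meet a given one, and no separation into scales is needed. One round of layering, applied to the intersection graph of the curves, gives balanced separators made of $O(1/\eps)$ curves. A dynamic program, in which each client uses at most one portal, finishes the proof. Beyond the triangle inequality, we rely only on two textbook facts about plane graphs, stated in the appendix.

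The outline of layering, path separators and portals is that of \cite{CPP,FRSS}, and goes back to Baker \cite{Baker} and to Arora, Raghavan and Rao \cite{ARR}. What is different here is the use of Lipschitz penalties and the layering of the connections themselves. Further credits accompany the individual steps.

\section{Preliminaries}

Components of $G$ can be treated separately, so we assume that $G$ is connected and that $C$ and $F$ are nonempty. Let $D^*$ be an optimal solution and let $\opt=\cost(D^*)$. We put $d(v,\emptyset)=\infty$. Note that $d(u,v)=|uv|$ whenever $|uv|\le1$. As usual in geometric algorithms, arithmetic on real numbers, including square roots, takes unit time.

\subsection{Starting point: penalties}

For each facility $i$, let $r_i\ge0$ be the least number with
\begin{equation}\label{eq:radius}
\sum_{j\in C}\max\{0,\;r_i-d(i,j)\}=f_i .
\end{equation}
These are the radii of Mettu and Plaxton \cite{MP}. Define the \emph{penalty} of a point $v\in P$ and the \emph{penalized cost} of a set $D\subseteq F$ by
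\[
p(v)=\min_{i\in F}\bigl(d(v,i)+2r_i\bigr),\qquad
\pcost(D)=\sum_{i\in D}f_i+\sum_{j\in C}\min\{p(j),\,d(j,D)\}.
\]
By the triangle inequality,
\begin{equation}\label{eq:lip}
|p(u)-p(v)|\le d(u,v)\qquad\text{for all }u,v\in P.
\end{equation}
The greedy step in the next lemma follows \cite{MP}; compare also \cite[Corollary~5]{CPP}.

\begin{lemma}\label{lem:penalty}
(i) $\sum_{j\in C}p(j)\le3\,\opt$.
(ii) Given any $D\subseteq F$, we can find in polynomial time a solution of cost at most $\pcost(D)$.
\end{lemma}

\begin{proof}
(i) Let $C_i$ be the set of clients assigned to $i\in D^*$. By \eqref{eq:radius}, $|C_i|\,r_i\le f_i+\sum_{j\in C_i}d(i,j)$. Therefore
\[
\sum_{j\in C_i}p(j)\le\sum_{j\in C_i}\bigl(d(i,j)+2r_i\bigr)\le2f_i+3\sum_{j\in C_i}d(i,j).
\]
Now sum over $i\in D^*$.

(ii) While some facility $i$ has $d(i,D)>2r_i$, add to $D$ such a facility with the smallest $r_i$. At the end, $d(j,D)\le p(j)$ for every client $j$, so $\cost(D)=\pcost(D)$. It remains to check that no step increases $\pcost(D)$.

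Consider the step that adds $i$, and a client $j$ with $d(i,j)<r_i$. Before the step, $d(j,D)>r_i$. Write $p(j)=d(j,i')+2r_{i'}$. If $r_{i'}\ge r_i$, then $p(j)\ge r_i$. Otherwise $d(i',D)\le2r_{i'}$ by the choice of $i$, so $p(j)\ge d(j,D)>r_i$. Thus $j$ pays at least $r_i$ before the step and at most $d(i,j)$ after it. By \eqref{eq:radius}, these clients together save at least $f_i$, and no client pays more than before.
\end{proof}

\subsection{Balanced separators from arbitrary walks}

The only separator theorem we need concerns planar graphs.

\begin{theorem}\label{thm:sep}
Let $H$ be a connected planar graph, let $s\in V(H)$ and $X\subseteq V(H)$, and for every vertex $v$ let $Q_v$ be a walk from $s$ to $v$. There are vertices $u,v,w$, not necessarily distinct, such that each component of $H-(Q_u\cup Q_v\cup Q_w)$ contains at most $|X|/2$ vertices of $X$.
\end{theorem}

When the walks are the root paths of a spanning tree, this is the lemma of Lipton and Tarjan \cite{LT} in the form used by Thorup \cite{Thorup}. Harb, Huang and Zheng \cite{HHZ} used an extension to more general path systems in their separator for UDGs. Our walks may cross each other freely. The proof, given in the appendix, is a short parity argument of a kind familiar from metric geometry \cite{Gromov}, and we claim no novelty for the method.

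\section{Proof of Theorem \ref{thm:main}}

Assume that $k=1/\eps$ is an integer, at least $2$. We find a solution of cost at most $(1+6\eps)\opt$; rescaling $\eps$ then gives the theorem. By Lemma~\ref{lem:penalty}(i), we can afford an error of $\eps p(j)$ for each client $j$. So a client may as well pay its penalty unless it has a connection of the following kind.

\begin{definition}[Link]
A \emph{link} is a pair $(j,i)\in C\times F$ with $d(j,i)<(1-\eps)p(j)$. We fix a shortest path in $G$ from $j$ to $i$ and identify the link with its straight-line drawing, which is a single point if $j=i$. The \emph{vertices} of the link are those of the path. Two links \emph{meet} if they share a point of the plane.
\end{definition}

\begin{lemma}\label{lem:meet}
Suppose that the links $(j,i)$ and $(j',i')$ meet. Then
(i) some vertex of one is within $d$-distance $1$ of some vertex of the other, and
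(ii) $\eps p(j)\le2p(j')$ and $\eps p(j')\le2p(j)$.
\end{lemma}

\begin{proof}
Take a common point $z$. It lies on an edge $uv$ of the first link and an edge $xy$ of the second, both directed away from the client. (For a one-point link, take $u=v$ or $x=y$.) We use the standard inequality for crossing edges:
\[
|uy|+|xv|\le|uz|+|zy|+|xz|+|zv|=|uv|+|xy|.
\]
So $|uy|\le|uv|$ or $|xv|\le|xy|$, and by symmetry we may assume the former. Then $d(u,y)\le|uv|\le1$, which proves (i). Moreover,
\[
d(j,y)\le d(j,u)+|uv|=d(j,v)<(1-\eps)p(j)
\qquad\text{and}\qquad
d(j',y)<(1-\eps)p(j').
\]
By \eqref{eq:lip}, $p(y)$ lies in both $[\eps p(j),2p(j)]$ and $[\eps p(j'),2p(j')]$. This proves (ii).
\end{proof}

\subsection{Portals and hierarchical decomposition}

\begin{definition}[Portal]
A \emph{portal} is a pair $(q,\rho)$ with $q\in P$ and $\rho\ge0$. It \emph{reaches} a facility $i$ if $d(q,i)\le\rho$. It \emph{serves} a link $(j,i)$ if it reaches $i$ and $d(j,q)+\rho\le d(j,i)+\eps p(j)$.
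\end{definition}

\begin{lemma}\label{lem:portal}
For every link $\lambda$ we can compute a set of $O(\eps^{-6})$ portals such that each link that meets $\lambda$ is served by one of them.
\end{lemma}

\begin{proof}
Let $\lambda=(j',i')$, $t=p(j')>0$ and $\delta=\eps^2t/10$. The curve $\lambda$ has length less than $t$. If $(j,i)$ meets $\lambda$, then Lemma~\ref{lem:meet}(ii) gives
\[
5\delta\le\eps p(j)\qquad\text{and}\qquad p(j)\le2t/\eps .
\]

Suppose first that $\delta\le1$. Cover the Euclidean disk of radius $3t/\eps$ around $j'$ by $O(\eps^{-6})$ squares of side $\delta/2$. From each square that intersects $P$, choose one point $q\in P$ and take the portal $(q,\delta)$. If $(j,i)$ meets $\lambda$, then $|j'i|\le t+p(j)\le3t/\eps$, so $i$ shares a square with a chosen point $q$. Hence $d(q,i)=|qi|\le\delta$ and $d(j,q)+\delta\le d(j,i)+2\delta$, and this portal serves $(j,i)$.

Now suppose that $\delta>1$. Group the vertices $v$ of $\lambda$ by the value of $\lfloor d(j',v)/\delta\rfloor$, and choose one vertex from each of the $O(\eps^{-2})$ groups. Take all portals $(q,\rho)$ where $q$ is a chosen vertex and $\rho$ is one of the $O(\eps^{-3})$ multiples of $\delta$ in $[0,2t/\eps]$. If $(j,i)$ meets $\lambda$, then by Lemma~\ref{lem:meet}(i) one of its vertices is within $d$-distance $1+\delta<2\delta$ of a chosen vertex $q$. Thus $d(j,q)+d(q,i)\le d(j,i)+4\delta$. Rounding $d(q,i)$ up to a multiple $\rho$ of $\delta$, we get
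\[
d(j,q)+\rho\le d(j,i)+5\delta\le d(j,i)+\eps p(j)<p(j)\le2t/\eps .
\]
So $(q,\rho)$ is one of our portals, and it serves $(j,i)$.
\end{proof}

Let $\Gamma$ be the graph on the links in which two links are adjacent if they meet. Build a breadth-first search (BFS) tree in each component of $\Gamma$, and call the depth of a link in its tree its \emph{level}. Links that meet have levels differing by at most $1$. Fix an \emph{offset} $a\in\{0,\dots,k-1\}$; the algorithm will try all of them. A link is \emph{discarded} if its level is congruent to $a$ modulo $k$, and \emph{kept} otherwise.

\begin{lemma}\label{lem:split}
Let $X\subseteq P$ with $|X|\ge2$. In time $n^{O(k)}$ we can find a partition of $X$ into sets $X_1,X_2$ of size at most $\frac23|X|$, and a set $\Lambda$ of at most $3(k+1)$ links, such that every kept link with one end in $X_1$ and the other in $X_2$ meets a link of $\Lambda$.
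\end{lemma}

\begin{proof}
For a set $\Lambda$ of links, let $U(\Lambda)\subseteq\mathbb{R}^2$ be the union of $P$ and all kept links that meet no link of $\Lambda$. Call a connected component of $U(\Lambda)$ \emph{heavy} if it contains more than $|X|/2$ points of $X$. A single point is never heavy. We first show that some $\Lambda$ of size at most $3(k+1)$ leaves no heavy component.

We may assume that $U(\emptyset)$ has a heavy component $Y$, necessarily unique. The kept links forming $Y$ are connected in $\Gamma$. So they belong to one component $\Gamma_0$ of $\Gamma$, and their levels lie strictly between $b$ and $b+k$ for some integer $b\equiv a\pmod k$.

Let $H$ be the plane graph formed by all the links of $\Gamma_0$, with a vertex at each point of $P$ on these links and at each crossing of two segments. Let $s$ be a vertex of the root link. For every vertex $v$ of $H$, choose a link through $v$ and take the BFS tree path from the root to that link. The union of the links on this tree path is connected, so it contains a walk $Q_v$ from $s$ to $v$. Apply Theorem~\ref{thm:sep} to $X\cap V(H)$ to obtain $u,v,w$. Let $\Lambda$ consist of the links with levels in $[b,b+k]$ on the three corresponding tree paths. Then $|\Lambda|\le3(k+1)$.

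A kept link in $Y$ can only meet links with levels in $[b,b+k]$. So if it meets no link of $\Lambda$, it is disjoint from $Q_u\cup Q_v\cup Q_w$. Hence each component of $U(\Lambda)$ inside $Y$ is a single point or lies within a component of $H-(Q_u\cup Q_v\cup Q_w)$. In both cases it is not heavy. The components outside $Y$ are not heavy either.

There are at most $n^2$ links, so we can find a suitable $\Lambda$ by trying all sets of at most $3(k+1)$ of them. The components of $U(\Lambda)$ divide $X$ into groups of size at most $|X|/2$. Put groups into $X_1$, largest first, until $|X_1|\ge|X|/3$, and let $X_2=X\setminus X_1$. Both sets have size at most $\frac23|X|$. A kept link that meets no link of $\Lambda$ cannot join two different groups.
\end{proof}

Apply Lemma~\ref{lem:split} recursively, starting from $P$ and stopping at single points. This gives a binary tree $T$ of depth $O(\log n)$ whose nodes are subsets of $P$. For an internal node $X$, let $\Pi_X$ collect the portals that Lemma~\ref{lem:portal} provides for the links of its set $\Lambda$. Then $|\Pi_X|=O(\eps^{-7})$, and
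\begin{equation}\label{eq:served}
\text{every kept link with ends in different children of $X$ is served by a portal of $\Pi_X$.}
\end{equation}

\subsection{Dynamic program}

A \emph{plan} consists of a set $D\subseteq F$ of open facilities and, for each internal node $X$ of $T$, a set $A_X\subseteq\Pi_X$ of \emph{active} portals, each of which must reach a facility of $D\cap X$. A client $j$ may use the active portals of all nodes that contain it. Its \emph{charge} is $0$ if $j\in D$. Otherwise its charge is the minimum of $p(j)$ and the values $d(j,q)+\rho$ over the portals $(q,\rho)$ it may use. The \emph{price} of the plan is the opening cost of $D$ plus all the charges.

An active portal $(q,\rho)$ guarantees that $d(j,D)\le d(j,q)+\rho$. So $\pcost(D)$ is at most the price of the plan.

\begin{lemma}\label{lem:plan}
For some offset $a$ there is a plan of price at most $(1+6\eps)\opt$.
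\end{lemma}

\begin{proof}
Open $D^*$, and at each internal node $X$ activate all portals of $\Pi_X$ that reach a facility of $D^*\cap X$. For each client $j$, fix a nearest facility $i_j\in D^*$. There are three cases.
\begin{itemize}
\item If $(j,i_j)$ is not a link, the charge of $j$ is at most $p(j)\le d(j,i_j)+\eps p(j)$.
\item If $(j,i_j)$ is a kept link, the charge is again at most $d(j,i_j)+\eps p(j)$. This is clear if $j=i_j$. Otherwise, let $X$ be the lowest node containing both $j$ and $i_j$. By \eqref{eq:served}, a portal of $\Pi_X$ serves the link. This portal is active because it reaches $i_j$.
\item If $(j,i_j)$ is a discarded link, the charge is at most $p(j)$.
\end{itemize}
Each client falls into the last case for at most one of the $1/\eps$ offsets. So for some offset, the clients in that case are charged at most $\eps\sum_{j\in C}p(j)$ in total. The price is then at most $\opt+2\eps\sum_{j\in C}p(j)$, and Lemma~\ref{lem:penalty}(i) completes the proof.
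\end{proof}

It remains to compute a cheapest plan, which we do exactly. For a node $X$, let $\Pi^{\uparrow}_X$ be the set of portals of its proper ancestors. For $A,B\subseteq\Pi^{\uparrow}_X$, consider plans for the subtree rooted at $X$, involving only the clients and facilities in $X$, with two changes:
\begin{itemize}
\item every client may also use the portals of $A$;
\item every portal of $B$ must reach a facility opened in $X$.
\end{itemize}
Let $W[X,A,B]$ be the least price of such a plan, or $\infty$ if there is none. The value we want is $W[P,\emptyset,\emptyset]$.

\medskip\noindent\textbf{Base case:}
For $X=\{v\}$, take the better of two options. Opening $v$ is allowed if $v\in F$ and every portal of $B$ reaches $v$; it costs $f_v$. Opening nothing is allowed if $B=\emptyset$; it costs the charge of $v$ with respect to $A$ if $v\in C$, and $0$ otherwise.

\medskip\noindent\textbf{Internal nodes:}
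If $X$ has children $X_1,X_2$, then
\[
W[X,A,B]=\min\bigl\{\,W[X_1,\,A\cup A_X,\,B_1]+W[X_2,\,A\cup A_X,\,B_2]\,\bigr\},
\]
where the minimum is over all $A_X\subseteq\Pi_X$ and all partitions of $B\cup A_X$ into two possibly empty sets $B_1,B_2$. Indeed, once $A_X$ is fixed, the price is the sum of the prices in the two children. The only condition that involves both children is that each portal of $B\cup A_X$ reaches an open facility in $X_1$ or in $X_2$, and the partition records which.

\medskip\noindent\textbf{Running time and conclusion:}
A node and its ancestors have $O(\eps^{-7}\log n)$ portals in total. So each of the $2n-1$ nodes has $n^{O(\eps^{-7})}$ table entries, and each entry is a minimum of $n^{O(\eps^{-7})}$ terms. Building $T$ also fits within this bound. We run the dynamic program for each of the $k$ offsets and recover the cheapest plan overall. By Lemma~\ref{lem:plan}, its set $D$ satisfies $\pcost(D)\le(1+6\eps)\opt$. Lemma~\ref{lem:penalty}(ii) turns $D$ into a solution of at most this cost. This proves Theorem~\ref{thm:main}.\hfill$\square$

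\medskip\noindent\textbf{Note:}
The same proof applies to edge-weighted planar graphs. In a fixed plane drawing, links that meet share a vertex $y$. So Lemma~\ref{lem:meet} holds with distance $0$ in (i), and the second construction in Lemma~\ref{lem:portal} works for every $\delta$. This gives a PTAS with running time $n^{O(\eps^{-6})}$, compared with $n^{2^{O(\eps^{-2}\log(1/\eps))}}$ in \cite{CPP}.

\begin{thebibliography}{99}

\bibitem{ARR}
S.~Arora, P.~Raghavan, and S.~Rao.
Approximation schemes for Euclidean $k$-medians and related problems.
In \emph{STOC}, 1998.

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1), 1994.

\bibitem{CFS}
V.~Cohen-Addad, A.~E. Feldmann, and D.~Saulpic.
Near-linear time approximation schemes for clustering in doubling metrics.
\emph{J. ACM}, 68(6), 2021.

\bibitem{CPP}
V.~Cohen-Addad, Marcin Pilipczuk, and Micha{\l} Pilipczuk.
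A polynomial-time approximation scheme for facility location on planar graphs.
In \emph{FOCS}, 2019. arXiv:1904.10680.

\bibitem{FRSS}
Z.~Friggstad, M.~Rezapour, M.~R. Salavatipour, and H.~Sun.
A QPTAS for facility location on unit disk graphs.
In \emph{WADS}, LIPIcs 349, article 27, 2025. arXiv:2405.08931.

\bibitem{Gromov}
M.~Gromov.
Filling Riemannian manifolds.
\emph{J. Differential Geom.}, 18(1), 1983.

\bibitem{GK}
S.~Guha and S.~Khuller.
Greedy strikes back: Improved facility location algorithms.
\emph{J. Algorithms}, 31(1), 1999.

\bibitem{HHZ}
E.~Harb, Z.~Huang, and D.~W. Zheng.
Shortest path separators in unit disk graphs.
arXiv:2407.15980, 2024.

\bibitem{Lee}
J.~R. Lee.
Separators in region intersection graphs.
In \emph{ITCS}, 2017. arXiv:1608.01612.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36(2), 1979.

\bibitem{MP}
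R.~R. Mettu and C.~G. Plaxton.
The online median problem.
\emph{SIAM J. Comput.}, 32(3), 2003.

\bibitem{Thorup}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs.
\emph{J. ACM}, 51(6), 2004.

\bibitem{YXD}
C.~Yan, Y.~Xiang, and F.~F. Dragan.
Compact and low delay routing labeling scheme for unit disk graphs.
\emph{Comput. Geom.}, 45(7), 2012.

\end{thebibliography}

\section{Appendix}

We use two textbook facts. First, a simple plane graph with at least three vertices extends to a triangulation on the same vertices. Second, if $Z$ is a set of edges of a plane graph in which every vertex has even degree, then the faces can be colored with $\mathbb{Z}_2$ so that the color changes across exactly the edges of $Z$.

\begin{proof}[Proof of Theorem \ref{thm:sep}]
If $H$ has at most three vertices, delete them all. Otherwise we may assume that $H$ is a plane triangulation, since adding edges can only merge components. Suppose that the theorem fails. Then for every face $\Delta=uvw$ there is a connected subgraph $M_\Delta$ that avoids $Q_u\cup Q_v\cup Q_w$ and contains more than half of $X$. Any two of these subgraphs share a vertex.

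For an edge $e=uv$, let $Z_e$ be the set of edges used an odd number of times by the closed walk formed by $Q_u$, $e$ and $Q_v$. All degrees in $Z_e$ are even, so there is a $\mathbb{Z}_2$-coloring $c_e$ of the faces that changes across exactly the edges of $Z_e$. Let $\Delta,\Delta'$ be the two faces containing $e$. The connected graph $M_\Delta\cup M_{\Delta'}$ touches no edge of $Z_e$, so all faces incident with its vertices have the same color. Swap the colors of $c_e$, if necessary, to make this color $0$.

Now let $\Delta$ be a face with edges $e,e',e''$. The symmetric difference of $Z_e$, $Z_{e'}$ and $Z_{e''}$ is $\{e,e',e''\}$, because each of the three walks occurs twice. So $c_e+c_{e'}+c_{e''}$ changes across exactly the edges of $\Delta$, as does the indicator function $\mathbf{1}_\Delta$. Both functions vanish on any face incident with a vertex of $M_\Delta$; such a face is not $\Delta$, since $M_\Delta$ avoids the vertices of $\Delta$. Therefore
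\[
c_e+c_{e'}+c_{e''}=\mathbf{1}_\Delta .
\]
Sum this identity over all faces $\Delta$. Every edge lies on two faces, so the left side sums to $0$ modulo $2$. The right side sums to the constant function $1$, a contradiction.
\end{proof}

\end{document}
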